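# Restricted Max-Min Allocation: Below the Factor Three for Small Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alternating-tree local search gives a $(4+\delta)$-approximation for restricted max-min allocation. Its ratio stays at $3$ even when every resource is either large enough to satisfy a player or negligibly small. We pass this barrier. Let $\varphi=(1+\sqrt5)/2$. For every constant $\delta>0$, a deterministic quasi-polynomial-time algorithm gives every player at least $\mathrm{OPT}/(\varphi^2+\delta)-v$, where $\varphi^2\approx2.618$ and $v$ is the largest resource value below $\mathrm{OPT}/\varphi^2$. The same algorithm finds a schedule of makespan at most $(\varphi+\delta)\mathrm{OPT}+\varepsilon$ for $(1,\varepsilon)$-restricted assignment. Here $\varphi\approx1.618$ replaces the constant $5/3$ in Svensson's integrality gap bound. The algorithm extends its search tree by many mutually consistent requests at once, and its analysis uses an integral optimum in place of the configuration LP.

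## 1 Introduction

**Background.** An instance of restricted max-min allocation has a set $P$ of $n$ players and $m$ indivisible resources. Resource $r$ is worth $v_r$ to the players who desire it and nothing to the others. We must distribute the resources so that the smallest total received by a player is as large as possible. Write $\mathrm{OPT}$ for the optimal value. Any ratio below $2$ is NP-hard to achieve [8].

Bansal and Sviridenko [7] introduced the configuration LP for this problem, and Feige [14] showed that its integrality gap is constant. Asadpour, Feige and Saberi [4] bounded the gap by $4$ using Haxell's alternating trees [15]. Poláček and Svensson [20] made their search run in quasi-polynomial time. Building on Annamalai, Kalaitzis and Svensson [3], Cheng and Mao [12] and Davies, Rothvoss and Zhang [13] reached the ratio $4+\delta$ in polynomial time. Non-constructive arguments have lowered the gap to $3.808$ [12], $3.534$ [16] and $3.4$ [9].

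Much of this work concerns the interaction of very large and very small resources, as in the $(1,\varepsilon)$-restricted case, where $v_r\in\{1,\varepsilon\}$. For that case, Chan, Tang and Wu [11] gave a quasi-polynomial-time $(3+4\varepsilon)$-approximation. The polynomial-time algorithm of [13] also approaches the ratio $3$ as the small resources become negligible. In this limit, Haxell and Szabó [16] proved an integrality gap below $2.479$, but their topological proof gives no efficient way to find the allocation. We know of no earlier polynomial or quasi-polynomial algorithm with a constant ratio below $3$.

Scheduling has the same barrier. In $(1,\varepsilon)$-restricted assignment, each job has size $1$ or $\varepsilon$ and a set of eligible machines, and the makespan is to be minimized. Svensson [23] bounded the integrality gap by $5/3+\varepsilon$, where $5/3=2-1/3$. Polynomial-time ratios below $2$ were given in [10, 2]. Jansen and Rohwedder [18] obtained $11/6+\delta$ in quasi-polynomial time for arbitrary sizes.

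**Our Contribution.** We replace the factor $3$ by $\varphi^2$ in both problems. Below, $\mathit{poly}$ is a polynomial in the input length, and the constants in $O(\cdot)$ depend on $\delta$.

**Theorem 1.** *For every constant $\delta>0$, there is a deterministic $\mathit{poly}\cdot n^{O(\log n)}$-time algorithm for restricted max-min allocation that gives every player at least*
$$\frac{\mathrm{OPT}}{\varphi^2+\delta}-v,$$
*where $v$ is the largest resource value below $\mathrm{OPT}/\varphi^2$, or $0$ if there is none. If all values lie in $\{1\}\cup[0,\varepsilon]$, the guarantee also holds with $\varepsilon$ in place of $v$.*

**Theorem 2.** *For every constant $\delta>0$, there is a deterministic $\mathit{poly}\cdot n^{O(\log n)}$-time algorithm for restricted assignment on $n$ machines with job sizes in $\{1\}\cup[0,\varepsilon]$ that finds a schedule of makespan at most $(\varphi+\delta)\mathrm{OPT}+\varepsilon$.*

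These results leave the best possible ratios open. Because of its additive term, Theorem 1 does not improve the worst-case ratio for arbitrary values. The running time is not polynomial, and the hidden constants are very large.

Several ingredients come from earlier work. Geometrically growing layers and signature vectors are from [20, 3, 12]. The matroid view of large resources is from [13], and the common matroid formulation of allocation and scheduling follows Bamas et al. [6]. The theorem of Aharoni and Haxell [1] shows that comparison with an integral matching can save the factor two lost by alternating trees. Enumerating constant-size structures against an integral optimum is familiar from set packing [17]. The new ingredient is the *plan* of Definition 4, together with its existence proof.

The main text solves a matroid problem that contains both applications. Appendix A derives Theorems 1 and 2 from it.

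## 2 Preliminaries

### 2.1 Gammoids

We use two standard facts about gammoids (see [21, Chapters 39 and 42]).

* Transversal matroids are gammoids, and so are duals and minors of gammoids.
* Gammoids are *strongly base orderable*. That is, for any two bases $J,J^*$ there is a bijection $f:J\to J^*$ such that $(J\setminus Z)\cup f(Z)$ is a basis for every $Z\subseteq J$.

### 2.2 Fat and thin resources as two matroids

Let $\mathcal M$ be a gammoid on $P$. Let $\mathcal N$ be a gammoid on a set $E$ that is partitioned into sets $E_p$, $p\in P$. Both are given by independence oracles. A **$k$-allocation** consists of a basis $B$ of $\mathcal M$ and a *bundle* $D_p\subseteq E_p$ of $k$ elements for each $p\in B$, such that the union of the bundles is independent in $\mathcal N$.

In the allocation problem, the players outside $B$ are matched to large (*fat*) resources. The elements of $E_p$ are the units of small (*thin*) resources that $p$ may receive.

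**Theorem 3.** *Fix a rational $T\in(\varphi^2,3]$. Given an integer $k\ge1$ for which a $\lceil Tk\rceil$-allocation exists, a $k$-allocation can be computed deterministically in $\mathit{poly}(|E|)\cdot n^{O(\log n)}$ time.*

We write $E(Q)=\bigcup_{p\in Q}E_p$ and $D(X)=\bigcup_{p\in X}D_p$. Subscripts such as $\le j$ and $<j$ denote unions. The operator $\operatorname{span}$ always refers to $\mathcal M$. Ranks in $\mathcal N$ are measured in bundles:
$$\rho(A)=\operatorname{rank}_{\mathcal N}(A)/k,\qquad \rho(A\mid W)=\rho(A\cup W)-\rho(W).$$

A set $A$ is **free over** $W$ if $\rho(A\mid W)=|A|/k$. This property survives shrinking $A$ or $W$. If $A$ is free over $W$ and $A'$ is free over $W\cup A$, then $A\cup A'$ is free over $W$.

A set $Q$ of players is **satisfiable over** $W$ if its players can be given bundles whose union is free over $W$. By Rado's theorem, this happens exactly when
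$$\rho(E(Q')\mid W)\ge|Q'|\quad\text{for all }Q'\subseteq Q. \tag{1}$$
Matroid intersection tests the condition and finds the bundles in polynomial time [21].

Put $s=T-1\in(\varphi,2]$. Since $1+1/s<s$, we can fix a small rational $\eta>0$ with
$$1+\frac{1+\eta}{s-\eta}\le s-4\eta. \tag{2}$$
In particular, $s-4\eta>3/2$.

### 2.3 Where the factor three comes from

This subsection is motivation only. An alternating tree with $N$ blocking players protects their $N$ bundles. It also reserves up to $N$ bundles' worth of unused resources for its addable edges. An optimal bundle becomes unusable only after losing more than $s$. The tree can therefore grow as long as $2N<sN$, that is, when $T>3$.

Suppose instead that the addable edges are disjoint and have the full size $T$. A blocked edge has less than one unit unused, so more than $s$ of its units are held by blocking players. There are then at most $N/s$ blocked edges, and the condition becomes $1+1/s<s$, or $T>\varphi^2$.

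Two difficulties remain. Full-size edges need not exist next to the current tree. Moreover, the favorable count must survive as blocking players leave, in an order that we do not control.

## 3 An Approximation Algorithm

Three devices address these difficulties.

*Plans.* We add a constant number of *requests* at once. A request is a player for whom we are trying to make room. A few requests of a plan may overlap the current tree heavily, but the others contribute almost $T$ units each.

*Simultaneous moves.* If few of a plan's blocking players remain, we can move some of them together and finish the plan. Every unfinished plan thus retains enough blocking players to pay for its few bad requests.

*Pinning.* We do not identify the players who block a request. A new plan simply *pins* all players of $B$ that are not pinned yet. A player keeps its bundle for as long as it is pinned.

### 3.1 The algorithm

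The algorithm maintains a basis $B$ and a stack of layers $L_0,\dots,L_\ell$. Layer $L_0$ consists of the set $X_0\subseteq B$ of unserved players. They are pinned and have $D_p=\emptyset$. Every other player of $B$ has a bundle of size $k$. Initially $B$ is any basis, $X_0=B$ and $\ell=0$.

Each higher layer is a nonempty list of plans. Number all plans $1,\dots,N$ from the bottom. Plan $a$ has a current set $Q_a$ of requests and a current set $X_a\subseteq B$ of pinned players. Both sets can only shrink. Let $Y_i$ be the set of players pinned in $L_0,\dots,L_i$, and put
$$Q=Q_1\cup\dots\cup Q_N,\qquad Y=Y_\ell,\qquad H=B\setminus Y,\qquad W=E(Q)\cup D(Y).$$

While $X_0\ne\emptyset$, the algorithm calls **Collapse** if one of its two rules applies, and calls **Build** otherwise.

#### 3.1.1 Building phase

Let $\Delta$ be a constant depending only on $T$. It is specified in Section 4.3.

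**Definition 4.** For $0\le i\le\ell$, an **$i$-plan of depth $d\ge1$** consists of disjoint sets $\Lambda_0=\{q_0\},\Lambda_1,\dots,\Lambda_d\subseteq P$ and disjoint sets $\Pi_1,\dots,\Pi_{d+1}\subseteq H$. Sets other than $\Lambda_0$ may be empty. We require $d,|\Lambda_{\le d}|,|\Pi_{\le d+1}|\le\Delta$ and the following properties.

* **(P1)** The *root* $q_0$ is not in $\operatorname{span}(B\setminus Y_i)$.
* **(P2)** For $0\le j\le d$, we have $\Pi_{\le j}\subseteq\operatorname{span}\big((H\setminus\Pi_{\le j})\cup\Lambda_{\le j}\big)$.
* **(P3)** For every $Q'\subseteq\Lambda_{\le d}$, we have $\rho(E(Q')\mid W)\ge(T-\eta)|Q'|-\eta d$.
* **(P4)** For $0\le j\le d$ and every $X\subseteq H\setminus\Pi_{\le j+1}$ with $|X|\le d$, the set $\Lambda_{\le j}$ is satisfiable over $W\cup D(X)$.

Property (P2) says that the requests of the first $j$ levels can replace the players $\Pi_{\le j}$. Property (P4) says that these requests can be served once $\Pi_{\le j+1}$ is out of the way and few other players remain. Exhaustive search finds an $i$-plan, if one exists, in $\mathit{poly}(|E|)\cdot n^{O(\Delta)}$ time.

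> **Build**
> 1. If $\ell\ge1$ and an $(\ell-1)$-plan exists, append it to $L_\ell$. Otherwise, find an $\ell$-plan and start a new layer $L_{\ell+1}$ with it.
> 2. For the new plan $a$, set $Q_a:=\Lambda_{\le d}$ and $X_a:=H$.

By (P4), a new request $q$ has $E_q\not\subseteq W$. Hence the sets $Q_a$ are disjoint.

We keep the pinned players in a linear order, with $X_0$ first, then $X_1$, and so on. Within $X_a$, the members of $\Pi_1,\dots,\Pi_{d+1}$ come in this order, followed by the rest. Ties are broken once, arbitrarily.

#### 3.1.2 Collapse phase

> **Collapse** applies one of the following rules.
>
> **Surplus rule.** Suppose that $\rho(E(Q)\mid D(B))>|Q|$. Find $Q^\circ\subseteq Q$ minimizing $\rho(E(Q^\circ)\mid D(B))-|Q^\circ|$. Put $Q^+=Q\setminus Q^\circ$ and $V=\emptyset$. Choose bundles for $Q^+$ whose union is free over $D(B)\cup E(Q^\circ)$.
>
> **Finishing rule.** Suppose that a plan $b$ of depth $d$ has $|X_b|\le d$. Choose $j\in\{0,\dots,d\}$ with $X_b\cap\Pi_{j+1}=\emptyset$. Put $Q^+=Q_b\cap\Lambda_{\le j}$ and $V=X_b\cap\Pi_{\le j}$. Choose bundles for $Q^+$ whose union is free over $W^{(b)}\cup D(X_b\setminus V)$, where $W^{(b)}$ is the value of $W$ just before plan $b$ was added.
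>
> It then updates the state.
> 1. Set $S:=(B\setminus V)\cup Q^+$. The players of $V\cup Q^+$ become unpinned and give up any old bundles. The players of $Q^+$ receive their new bundles and stop being requests.
> 2. Replace $B$ by a maximal independent subset of $S$, chosen greedily. Scan the unpinned players first, and then the pinned players *from last to first*. Players left out lose their bundles and are no longer pinned.
> 3. Find the lowest layer that has lost a request or a pinned player. Delete all layers above it, cancelling their requests and unpinning their players.

Both rules can be carried out in polynomial time. In the surplus rule, the minimized function is submodular, zero at $\emptyset$ and positive at $Q$. Thus $Q^+\neq\emptyset$, and the minimality of $Q^\circ$ gives (1) for $Q^+$ over $D(B)\cup E(Q^\circ)$.

In the finishing rule, $j$ exists because the $d+1$ sets $\Pi_1,\dots,\Pi_{d+1}$ are disjoint. The bundles exist by (P4) with $X=X_b\setminus V$, since these players have kept their bundles since the plan was added.

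A state is **stable** if neither rule applies.

## 4 Analysis of the approximation algorithm

### 4.1 Some invariants

Let $W_a=E(Q_{\le a})\cup D(X_{\le a})$, with $W_0=\emptyset$. Since requests and pinned sets only shrink, we always have
$$W_{a-1}\subseteq W^{(a)}. \tag{3}$$

| | Statement |
|---|---|
| Invariant 1 | $B$ is a basis. For $0\le a\le N$, the set $D(B\setminus X_{\le a})$ is free over $W_a$. |
| Invariant 2 | For every plan $a$ of depth $d$ and $0\le j\le d$, the set $V=X_a\cap\Pi_{\le j}$ is spanned by $\big(B\setminus(X_{<a}\cup V)\big)\cup(Q_a\cap\Lambda_{\le j})$. |
| Invariant 3 | The root of every plan in $L_i$ is still a request and lies outside $\operatorname{span}(B\setminus Y_{i-1})$. |

*Table 1: The invariants.*

Invariant 1 with $a=0$ shows that the output is a $k$-allocation.

**Lemma 5.** *Build and Collapse maintain the invariants. Moreover, $\operatorname{span}(B\setminus Y_i)$ does not change as long as $L_i$ is in the stack and $Y_i$ does not change.*

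*Proof.* Build changes neither $B$ nor the earlier plans. For the new plan, Invariant 1 is trivial because all players of $B$ are pinned. Invariants 2 and 3 are (P2) and (P1).

Consider Collapse, and use primes for the state after step 2. Let $U$ be an initial segment of the order on the pinned players. Under the finishing rule for plan $b$, assume also that $U\subseteq X_{<b}$. Let $U'$ consist of the members of $U$ that remain pinned. We claim that
$$(B\setminus U)\cup Q^+\subseteq\operatorname{span}(B'\setminus U'). \tag{4}$$
The members of $U$ that are still pinned after step 1 are scanned last. Hence $B'\setminus U'$ spans all other members of $S$, including $(B\setminus(U\cup V))\cup Q^+$. Under the surplus rule, $V$ is empty. Under the finishing rule, the last set spans $V$ by Invariant 2. This proves (4). Taking $U=\emptyset$ shows that $B'$ is a basis.

Suppose that $Q^+$ contains the root of a plan in $L_i$. By (4) and Invariant 3, the span of $B'\setminus Y'_{i-1}$ strictly contains that of $B\setminus Y_{i-1}$. Thus $|Y'_{i-1}|<|Y_{i-1}|$, and $L_i$ is deleted. In particular, the finishing rule always deletes the layer of plan $b$. So (4) applies to every initial segment within the surviving layers.

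If $L_i$ survives and $Y'_i=Y_i$, then the spans of $B\setminus Y_i$ and $B'\setminus Y_i$ are nested and have equal rank. They are therefore equal. This proves the last statement of the lemma and, with the previous paragraph, Invariant 3.

For Invariant 2, apply (4) with $U=X_{<a}\cup(X_a\cap\Pi_{\le j})$. The requests removed from $Q_a$ belong to $Q^+$, so the span in the invariant does not shrink.

It remains to check Invariant 1 for a surviving index $a$. Let $A$ be the union of the new bundles. A player that leaves $X_{\le a}$ either leaves $B$ or receives a new bundle. Also, $W'_a\subseteq W_a$.

* Under the surplus rule, the bundles to be checked lie in $D(B\setminus X_{\le a})\cup A$. The first set is free over $W'_a$. The set $A$ is free over $D(B)\cup E(Q^\circ)$, which contains both the first set and $W'_a$.
* Under the finishing rule, we have $a<b$. The bundles to be checked lie in $A_1\cup A\cup A_2$, where $A_1=D(X_{\le b}\setminus(X_{\le a}\cup V))$ and $A_2=D(B\setminus X_{\le b})$. By Invariant 1, $A_1$ is free over $W_a$. By (3) and its choice, $A$ is free over $W_a\cup A_1$. By Invariant 1, $A_2$ is free over $W_b\supseteq W_a\cup A_1\cup A$.

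In both cases the union is free over $W'_a$. ∎

### 4.2 Bounding the protected resources

The next lemma makes the count of Section 2.3 precise.

**Lemma 6.** *In a stable state, $\rho(W)\le(s-4\eta)|Y|$.*

*Proof.* By Invariant 1, $D(H)$ is free over $W$. As the surplus rule does not apply,
$$\rho(W)+|H|=\rho(W\cup D(H))=\rho(D(B))+\rho(E(Q)\mid D(B))\le|B|+|Q|.$$
Thus $\rho(W)\le|Y|+|Q|$.

Let $d_a$ be the depth of plan $a$. As the finishing rule does not apply, $\sum_a d_a\le|Y|$. By submodularity, (3) and (P3),
$$\rho(W)\ge\sum_{a=1}^N\rho\big(E(Q_a)\mid E(Q_{<a})\big)\ge\sum_{a=1}^N\rho\big(E(Q_a)\mid W^{(a)}\big)\ge(T-\eta)|Q|-\eta|Y|.$$
The two bounds give $(s-\eta)|Q|\le(1+\eta)|Y|$. Substituting this into the upper bound and using (2) proves the lemma. ∎

### 4.3 Existence of plans

We first fix the constants. Let $J=\lceil27/\eta^2\rceil$ and $\theta_1=1$. For $\nu=1,\dots,J$, let
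$$d_\nu=\left\lceil\frac3\eta\left(1+\frac3{\theta_\nu}\right)^{J}\right\rceil,\qquad\theta_{\nu+1}=\frac\eta{d_\nu}.$$
The $\theta_\nu$ decrease and the $d_\nu$ increase. Put $\Delta=(1+3d_J/\eta)^{d_J+1}$.

Fix a $t$-allocation with $t=\lceil Tk\rceil\le3k$. Let $B^*$ be its basis and let $O_p$, $p\in B^*$, be its bundles. Define
$$\kappa_i=|B^*\setminus\operatorname{span}(B\setminus Y_i)|.$$
Then $|Y_i|\le\kappa_i\le n$. These numbers are used only in the analysis.

**Lemma 7.** *Consider a stable state with $X_0\neq\emptyset$. If $0\le i\le \ell$ and $\kappa_i\ge(1-\eta/2)\kappa_\ell$, then an $i$-plan exists.*

*Proof.* Write $\kappa=\kappa_\ell\ge1$. We find a set $K$ of $O(\kappa)$ players outside of which optimal bundles barely meet $W$. We then find a root whose dependencies leave $K$ within a constant number of steps and never need to return.

*Step 1: comparing with the optimum.* Let $\pi:B\to B^*$ be a bijection given by strong base orderability of $\mathcal M$. Put
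$$R=\{g\in B:\pi(g)\notin\operatorname{span}(B\setminus Y_i)\},\qquad R^+=\{g\in B:\pi(g)\notin\operatorname{span}(H)\}.$$
Then $R\subseteq R^+$, $|R|=\kappa_i$ and $|R^+|=\kappa$. Also $Y\subseteq R^+$, since $\pi(g)\notin\operatorname{span}(B\setminus\{g\})$ for every $g\in B$.

Let $O'$ be a maximal subset of $\bigcup_pO_p$ that is free over $W$. It omits at most $k\rho(W)$ elements. Extend $O'$ and $D(H)$ to bases $I^*$ and $I$ of the gammoid $\mathcal N/W$, respectively. Choose a bijection $\sigma:I^*\to I$ such that $(I\setminus\sigma(Z))\cup Z$ is a basis for every $Z\subseteq I^*$. For $g,h\in B$, define
$$w(g)=\frac{|O_{\pi(g)}\setminus O'|}{k},\qquad c(g,h)=\frac{|\{e\in O_{\pi(g)}\cap O':\sigma(e)\in D_h\}|}{k},$$
and write $c(g,X)=\sum_{h\in X}c(g,h)$. We have $c(g,h)=0$ for $h\in Y$, and
$$\sum_g w(g)\le\rho(W),\qquad\sum_g c(g,h)\le1,\qquad\sum_h c(g,h)\le3. \tag{5}$$

For any $X\subseteq H$, the set $\{e\in O':\sigma(e)\notin D(X)\}$ is free over $W\cup D(X)$, by the choice of $\sigma$. It contains $t-k\,w(g)-k\,c(g,X)$ elements of $O_{\pi(g)}$. Since $t\ge(s+1)k$, we obtain the following criterion.

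> $(\ast)$ If $G\subseteq B$ and $w(g)+c(g,X)\le s$ for all $g\in G$, then $\pi(G)$ is satisfiable over $W\cup D(X)$.

*Step 2: the set $K$.* Start with $K^-=R^+\cup\{g:w(g)>\eta\}$. Lemma 6 gives $\rho(W)\le2\kappa$, so $|K^-|\le3\kappa/\eta$. Set $K=K^-$, and keep adding to $K$ any $g\in B\setminus K$ with $c(g,K)>s-2\eta$.

For the final set, (5) and $s-2\eta>3/2$ give $\frac32(|K|-|K^-|)\le|K|$. Hence $|K|\le9\kappa/\eta$. By construction,
$$w(g)\le\eta\quad\text{and}\quad c(g,K)\le s-2\eta\qquad\text{for all }g\in B\setminus K. \tag{6}$$

*Step 3: a gap between scales.* The numbers $c(g,h)$ with $g\in K$ sum to at most $27\kappa/\eta$. So for some $\nu\le J$, those lying in $(\theta_{\nu+1},\theta_\nu]$ sum to at most $\eta\kappa$. Put $\theta=\theta_\nu$ and $d=d_\nu$. We call a player $h$

* *heavy* for $g$ if $c(g,h)>\theta$,
* *light* for $g$ if $c(g,h)\le\eta/d$, and
* *medium* for $g$ otherwise.

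Let $\beta(g)$ be the sum of $c(g,h)$ over the medium players $h$. Then $\sum_{g\in K}\beta(g)\le\eta\kappa$. Let $\hat c(g,X)$ be the sum of $c(g,h)$ over the heavy players $h\in X$.

*Step 4: the root.* Put $K_0=K$ and, for $\mu\ge0$,
$$C_\mu=\{g\in K:w(g)+\beta(g)+\hat c(g,K_\mu)>s-\eta\},\qquad K_{\mu+1}=R^+\cup C_\mu.$$

**Claim 8.** *There are $g_0\in R$ and $\mu<J$ with $g_0\notin C_\mu$.*

Suppose not, and let $u_\mu=|K_\mu\setminus R^+|$. For $\mu<J$, the set $C_\mu$ contains the disjoint sets $R$ and $K_{\mu+1}\setminus R^+$. Since $1\le s-\eta\le2$,
$$(s-\eta)|C_\mu|\ge(s-\eta)\big((1-\eta/2)\kappa+u_{\mu+1}\big)\ge(s-2\eta)\kappa+u_{\mu+1}.$$
Now sum the defining inequality of $C_\mu$ over its members. By (5) and Lemma 6,
$$\begin{aligned}(s-\eta)|C_\mu|&\le\rho(W)+\eta\kappa+|K_\mu\setminus Y|\\&\le(s-4\eta)|Y|+\eta\kappa+(\kappa-|Y|)+u_\mu\\&\le(s-3\eta)\kappa+u_\mu.\end{aligned}$$
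Thus $u_{\mu+1}\le u_\mu-\eta\kappa$ for every $\mu<J$. As $u_0\le9\kappa/\eta$, we get $u_J<0$. This contradiction proves the claim.

*Step 5: the plan.* For $g\in K$, let $\mu(g)$ be the least $\mu$ with $g\notin C_\mu$, if there is one. Define a digraph on $B$ as follows.

* A player $g\in K$ for which $\mu(g)$ is defined has an arc to each of its heavy players outside $K_{\mu(g)}$.
* A player $g\notin K$ has an arc to each of its heavy or medium players outside $K$.

No arc ends in $R^+$, and no arc enters $K$ from outside. If an arc $(g,h)$ lies within $K$, then $\mu(g)\ge1$ and $h\notin C_{\mu(g)-1}$, so $\mu(h)<\mu(g)$. Players in $K$ have out-degree at most $3/\theta$, and $\mu(g_0)<J$. Therefore
$$\text{at most }(1+3/\theta)^J\le\eta d/3\text{ players of $K$ are reachable from }g_0. \tag{7}$$

For $1\le j\le d+1$, let $\Pi_j$ be the set of players at distance exactly $j$ from $g_0$. These sets lie in $B\setminus R^+\subseteq H$. Put $\Lambda_0=\{\pi(g_0)\}$, and $\Lambda_j=\pi(\Pi_j)$ for $1\le j\le d$. All out-degrees are at most $3d/\eta$, so the size bounds of Definition 4 hold. We verify the four properties.

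**(P1)** holds because $g_0\in R$.

**(P2).** Let $Z=\Pi_{\le j}$. By the choice of $\pi$, the set $(H\setminus Z)\cup\pi(Z)$ is independent and has $|H|$ elements. It lies in $\operatorname{span}(H)$ because $Z$ avoids $R^+$. So it spans $H$, and in particular $Z$.

**(P3).** The set $O'$ is free over $W$. By (6), it contains at least $(T-\eta)k$ elements of $E_{\pi(g)}$ whenever $g\notin K$. By (7), there are at most $\eta d/3$ other requests. Hence
$$\rho(E(Q')\mid W)\ge(T-\eta)\big(|Q'|-\eta d/3\big)\ge(T-\eta)|Q'|-\eta d.$$

**(P4).** Let $X\subseteq H\setminus\Pi_{\le j+1}$ with $|X|\le d$, and let $g\in\{g_0\}\cup\Pi_{\le j}$. No out-neighbor of $g$ is in $X$. The members of $X$ that are light for $g$ contribute at most $\eta$ to $c(g,X)$.

If $g\in K$, its heavy players in $X$ lie in $K_{\mu(g)}$. Since $g\notin C_{\mu(g)}$,
$$w(g)+c(g,X)\le w(g)+\beta(g)+\hat c(g,K_{\mu(g)})+\eta\le s.$$
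If $g\notin K$, its heavy and medium players in $X$ lie in $K$. By (6),
$$w(g)+c(g,X)\le\eta+(s-2\eta)+\eta=s.$$
Criterion $(\ast)$ now gives (P4). ∎

### 4.4 Geometric growth and running time

**Lemma 9.** *Build always finds a plan, and $\ell\le1+(2/\eta)\ln n$ throughout.*

*Proof.* Build is called only in stable states. Lemma 7 with $i=\ell$ shows that it succeeds.

Let $1\le i<\ell$, and consider the moment when the current layer $L_{i+1}$ was started. The state was stable, $L_i$ was the top layer, and no $(i-1)$-plan existed. By Lemma 7, $\kappa_{i-1}<(1-\eta/2)\kappa_i$ at that moment.

Layers $L_0,\dots,L_i$ have not changed since then. By Lemma 5, neither have $\kappa_{i-1}$ and $\kappa_i$. The bound on $\ell$ follows from $\kappa_0\ge1$ and $\kappa_{\ell-1}\le n$. ∎

*Proof of Theorem 3.* Let $N_i$ be the number of plans in $L_i$. Let $z_i$ be the number of its requests plus the number of its pinned players. Associate with each state the signature
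$$(|X_0|,\,-N_1,\,z_1,\,\dots,\,-N_\ell,\,z_\ell,\,\infty).$$

Build either decreases $-N_\ell$ or replaces $\infty$ by a finite entry. Collapse decreases $|X_0|$, or decreases $z_i$ for the lowest changed layer $L_i$. In each case the earlier entries are unchanged, so the signature decreases lexicographically.

The roots of the plans are distinct, so $N_i\le n$. Also $z_i\le2n$. By Lemma 9, there are $n^{O(\log n)}$ signatures. Each call takes $\mathit{poly}(|E|)\cdot n^{O(\Delta)}$ time, and $\Delta$ is a constant. The algorithm therefore reaches $X_0=\emptyset$ within the stated time. ∎

## Appendix A: Proofs of Theorems 1 and 2

We use two classical polynomial-time roundings.

* A fractional allocation of resources of value at most $v$ can be made integral so that each player loses at most $v$ [8].
* A fractional assignment of jobs of size at most $\varepsilon$ can be made integral so that each machine gains at most $\varepsilon$ load [19, 22].

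Choose a rational $T\in(\varphi^2,3]$ close to $\varphi^2$ and a large integer $q$, both depending only on $\delta$. We assume $\varepsilon<1$. Each reduction tries polynomially many guesses and returns the best solution found. A run is abandoned if Build fails or the bound of Lemma 9 is exceeded. All independence oracles are bipartite matching computations [5].

### A.1 Proof of Theorem 1

Assume $\mathrm{OPT}>0$. Then $\mathrm{OPT}\in[v_r,mv_r]$ for some resource $r$, so we can guess $\tau$ with $(1-1/q)\mathrm{OPT}\le\tau\le\mathrm{OPT}$. We also guess $v$, which is less than $\tau$. Call a resource *thin* if its value is at most $v$, and *fat* otherwise. Every fat resource is worth at least $\mathrm{OPT}/\varphi^2$.

The sets of players that can be matched to desired fat resources form a transversal matroid. Let $\mathcal M$ be its dual.

Put $u=\tau/(qm)$ and split each thin resource $r$ into $\lfloor v_r/u\rfloor$ atoms. Let each $E_p$ have $t_0=(q-1)m$ elements, each adjacent to all atoms of the thin resources desired by $p$. Let $\mathcal N$ be the resulting transversal matroid on $E$.

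In an optimal allocation, the players who receive no desired fat resource contain a basis of $\mathcal M$. Each of them receives at least $\tau/u-m=t_0$ desired atoms. Hence a $t_0$-allocation exists, and Theorem 3 finds a $k$-allocation for $k=\lfloor t_0/T\rfloor$.

Match the players outside its basis to fat resources. The atoms give a fractional allocation of thin resources in which each player of the basis receives at least
$$ku\ge\left(\frac{1-1/q}{T}-\frac1q\right)\tau\ge\frac{\mathrm{OPT}}{\varphi^2+\delta}.$$
Rounding loses at most $v$, which proves the first statement.

Now suppose that all values lie in $\{1\}\cup[0,\varepsilon]$. If $\mathrm{OPT}\le\varphi^2$, then $v\le\varepsilon$. Otherwise, rounding an optimal fractional allocation gives every player at least $\mathrm{OPT}-1\ge\mathrm{OPT}/\varphi^2$. We return the better of the two allocations. ∎

### A.2 Proof of Theorem 2

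Let $m$ be the number of jobs. Call the jobs of size $1$ *big* and the others *small*. Rounding an optimal fractional assignment gives makespan at most $\mathrm{OPT}+\varepsilon$ if there are no big jobs. It gives at most $\mathrm{OPT}+1\le\frac32\mathrm{OPT}$ if $\mathrm{OPT}\ge2$.

So assume $1\le\mathrm{OPT}<2$. An optimal schedule then has at most one big job per machine. Guess the multiple $\tau$ of $1/q$ with $\mathrm{OPT}\le\tau<\mathrm{OPT}+1/q$.

The players are the machines. Let $\mathcal M$ be the transversal matroid whose bases are the sets of machines that can be matched bijectively to the big jobs, respecting eligibility.

Put $u=1/(qm)$. Split each small job of size $x$ into $\lfloor x/u\rfloor$ atoms. Give machine $p$ a set $E_p$ of $\tau/u$ slots. A set of slots is independent in $\mathcal N$ if all atoms can be matched to the *other* slots, on eligible machines. This is the dual of a transversal matroid.

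An optimal schedule leaves at least $1/u=qm$ slots empty on each machine with a big job. Thus a $qm$-allocation exists, and Theorem 3 finds a $k$-allocation for $k=\lfloor qm/T\rfloor$.

Place the big jobs on its basis $B$, and match the atoms to slots outside its bundles. This is a fractional assignment of the small jobs with their sizes rounded down. Its load is at most $\tau-ku$ on each machine of $B$ and at most $\tau$ elsewhere. Jobs with no atoms go to any eligible machine.

Making the assignment integral adds at most $\varepsilon$ to each load. Restoring the true sizes adds at most $mu=1/q$. Since $1/T-1/q\le ku\le1$, the makespan is at most
$$\tau+1-ku+\varepsilon+\frac1q\;\le\;\mathrm{OPT}+1-\frac1T+\frac3q+\varepsilon.$$
Finally, $1-1/\varphi^2=\varphi-1$ and $\mathrm{OPT}\ge1$. For $T$ close enough to $\varphi^2$ and $q$ large enough, the right-hand side is at most $(\varphi+\delta)\mathrm{OPT}+\varepsilon$. ∎
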